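\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1.}}{\hspace*{\fill}$\blacksquare$\medskip}

\title{The Littlewood--Offord problem for arbitrary distributions: a rearrangement inequality without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_1,\dots,X_n$ be independent discrete random vectors in $\R^d$, and let $X_i^+$ carry the point probabilities of $X_i$, in decreasing order, on $0,1,-1,2,-2,\dots$. A classical inequality of Gabriel bounds the concentration of $\sum X_i$ by that of a signed sum of the $X_i^+$, provided that all but two of the $X_i^+$ are symmetric. We prove that asymptotically no assumption on the shapes is needed. For every $k$ and all signs, $\sum\pm X_i^+$ is at least as concentrated on $k$ points as $\sum X_i$, up to a factor $1-C(\lambda+k^2)^{-1/10}$. Here $\lambda$ is the sum of the second largest point probabilities and $C$ is absolute. The factor cannot be removed.

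For summands with $\sup_x\pr(X_i=x)\le\alpha_i$ we obtain a recent theorem of Kurauskas with a polynomial error term and with arbitrary signs. Both results come from a Sperner-type theorem for arbitrary product measures.
\end{abstract}

\section{Introduction}

For a discrete random vector $X$ let $p_1(X)\ge p_2(X)\ge\cdots$ be its point probabilities, padded with zeros. Put
\[
Q_k(X)=p_1(X)+\dots+p_k(X),\qquad Q(X)=Q_1(X).
\]
Suppose that we know the point probabilities of independent $X_1,\dots,X_n$, but not where their atoms lie. How large can $Q_k(X_1+\dots+X_n)$ be?

If each $X_i$ takes two equally likely values, this is the Littlewood--Offord problem, and Erd\H{o}s \cite{Erdos} proved that $Q(\sum X_i)\le 2^{-n}\binom{n}{\lfloor n/2\rfloor}$. Ju\v{s}kevi\v{c}ius and Kurauskas \cite{JK} took up arbitrary distributions. For even $n$ they found the extremal sums among linear combinations of iid variables, and among summands with a common bound on their point probabilities.

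There is a natural candidate for the general answer. Let $X^+$ be the integer random variable that takes the values $0,1,-1,2,-2,\dots$ with probabilities $p_1(X),p_2(X),\dots$. Throughout, the $X_i^+$ are independent. As Atminas and Kurauskas \cite{AK} point out, many results in this area say that for some signs $\eps_i\in\{-1,1\}$
\begin{equation}\label{eq.exact}
Q(X_1+\dots+X_n)\le Q(\eps_1X_1^++\dots+\eps_nX_n^+).
\end{equation}
This is known when all but two of the $X_i^+$ are symmetric (Gabriel \cite{Gabriel}, see \cite[Chapter X]{HLP}), for uniform distributions \cite{Lev}, and for two-point distributions \cite{MWW}. We shall see that (\ref{eq.exact}) is false in general. Our main result is that it is asymptotically true for distributions of every shape, and for every choice of signs. The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

\begin{theorem}\label{thm.main}
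Let $X_1,\dots,X_n$ be independent discrete random vectors in $\R^d$, and let $\lambda=\sum_i p_2(X_i)$. For all signs $\eps_i$ and every $k\ge1$,
\[
Q_k\Big(\sum_i\eps_iX_i^+\Big)\ge\Big(1-\frac{C}{(\lambda+k^2)^{1/10}}\Big)\,Q_k\Big(\sum_iX_i\Big).
\]
\end{theorem}

The variables $\eps_iX_i^+$ have the prescribed point probabilities, so the theorem answers our question asymptotically as soon as $\lambda$ or $k$ is large. The summands may all have different distributions, with infinite supports and no moments, and a few of them may dominate the rest.

For $q>1$ write $H_q(X)=(1-q)^{-1}\log\sum_jp_j(X)^q$ for the R\'enyi entropy.

\begin{corollary}\label{cor.main}
Let $S=\sum X_i$ and $S^+=\sum\eps_iX_i^+$ be as in Theorem~\ref{thm.main}.
\begin{enumerate}
\item[(a)] For every $k$ we have $Q_k(S)\le Q_k(S^+)+C\,Q(S)^{1/6}$.
\item[(b)] If $\lambda\ge C$, then $H_q(S)\ge H_q(S^+)-C\frac{q}{q-1}\lambda^{-1/10}$ for every $q>1$.
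\end{enumerate}
\end{corollary}

Next suppose that only upper bounds on the point probabilities are given. For $\alpha\in(0,1]$ let $U^\alpha$ take each of the values $0,\dots,\lfloor1/\alpha\rfloor-1$ with probability $\alpha$, and the value $\lfloor 1/\alpha\rfloor$ with the remaining probability.

\begin{theorem}\label{thm.alpha}
Let $X_1,\dots,X_n$ be independent discrete random vectors in $\R^d$ with $Q(X_i)\le\alpha_i$. Let $U_i\sim U^{\alpha_i}$ be independent, with $v=\sum\Var U_i>0$. For all signs $\eps_i$,
\[
Q\Big(\sum_i\eps_iU_i\Big)\ge\big(1-Cv^{-1/10}\big)\,Q\Big(\sum_iX_i\Big).
\]
\end{theorem}

Kurauskas \cite{Kur} recently proved this for a suitable choice of signs, with a non-explicit $o(1)$ in place of $Cv^{-1/10}$. He also suggested that the signs should not matter asymptotically. Theorem~\ref{thm.alpha} confirms this.

\begin{remark}
Ju\v{s}kevi\v{c}ius has conjectured that, for the best signs, Theorem~\ref{thm.alpha} holds with no error term (see \cite{Kur}). We do not prove that conjecture. In the generality of Theorem~\ref{thm.main} an error term is unavoidable, as the next result shows.
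\end{remark}

\begin{proposition}\label{prop.example}
\begin{enumerate}
\item[(a)] There are examples with arbitrarily large $\lambda$ in which (\ref{eq.exact}) fails for all signs.
\item[(b)] There are examples in which it fails for all signs by a fixed factor $1+c$, although $\sum(1-Q(X_i))$ is arbitrarily large and $Q(\sum X_i)$ is arbitrarily small.
\end{enumerate}
\end{proposition}

Both theorems are deduced from a statement about antichains. Given a discrete $X$, define a positive integer random variable $N$ by
\[
\pr(N=j)=j\big(p_j(X)-p_{j+1}(X)\big).
\]
We can couple $X$, $X^+$ and $N$ so that, given $N=j$, the variable $X$ is uniform on its $j$ most likely values, and $X^+$ is uniform on an interval of $j$ integers with centre $0$ or $\frac12$. Do this independently for $X_1,\dots,X_n$, and put
\begin{equation}\label{eq.W}
W=1+\sum_{i=1}^n(N_i^2-1),\qquad \Delta=\frac{\E\,W^{-1}}{\E\,W^{-1/2}}\in(0,1].
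\end{equation}
One may think of $1/\Delta$ as the width of the peak of the rearranged sum.

\begin{theorem}\label{thm.sperner}
Let $X_1,\dots,X_n$ be independent, with values in countable totally ordered sets $\Omega_1,\dots,\Omega_n$. Let $\A$ be an antichain in the product order on $\prod\Omega_i$. For all signs $\eps_i$,
\[
Q\Big(\sum_i\eps_iX_i^+\Big)\ge\big(1-C\Delta^{1/5}\big)\,\pr\big((X_1,\dots,X_n)\in\A\big).
\]
\end{theorem}

Section 2 treats summands with few values. Section 3 discusses earlier work and proves Theorem~\ref{thm.sperner}. In Section 4 we estimate $\Delta$, deduce the other results and give the examples. Some open problems are collected in Section 5.

\section{Summands with few values}

Let $Z$ be a standard Gaussian variable with density $\varphi$. Define $I$ on $[0,1]$ by $I(\pr(Z\le z))=\varphi(z)$. This function is concave and $I(u)=I(1-u)$. Also $-\E Z\ind_E\le I(\pr(E))$ for every event $E$.

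We use two published facts. First, every finitely supported integer random variable $Y$ satisfies \cite[Corollary 1.3]{AK}
\begin{equation}\label{eq.var}
\Var Y^+\le\Var Y.
\end{equation}
Second, let $F$ be a sum of independent centred variables, each bounded by $K$ in absolute value, with $\Var F=s^2>0$. Then
\begin{equation}\label{eq.clt}
\sup_x|\pr(F\le x)-\pr(sZ\le x)|\le CK/s,\qquad \E|F-sZ|\le CK,
\end{equation}
the latter in a suitable coupling. These are the Berry--Esseen theorem and its $L^1$ form \cite{Goldstein}.

\begin{lemma}\label{lem.few}
Let $K\ge4$. Let $Y=(Y_1,\dots,Y_m)$ have independent coordinates, each taking at most $K$ values in a totally ordered set. Suppose that $\sigma^2=\sum\Var Y_i^+\ge K^8$. If $\B$ is a union of $\ell$ antichains, then
\[
\pr(Y\in\B)\le(1+C/K)\,\pr(|\sigma Z|\le\ell/2).
\]
\end{lemma}

\begin{proof}
We work in the product of the supports, discard constant coordinates, and write $\pr(\B)$ for $\pr(Y\in\B)$.

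\emph{A rank function.} Put $g_i(a)=\pr(Y_i=a)$ and $q_i=1-Q(Y_i)$. Call a value $a$ \emph{rare} if $g_i(a)<q_iK^{-4}$. The most likely value is not rare. Let $a_1<\dots<a_r$ be the values of $Y_i$ that are not rare. Define $f_i(a_j)=j-b_i$, and $f_i=0$ on rare values, where $b_i\in[1,r]$ is chosen so that $\E f_i(Y_i)=0$. Then $|f_i|\le K$.

Label $a_j$ by $j$ and the rare values by $r+1,r+2,\dots$, and apply (\ref{eq.var}) to the label of $Y_i$. The rare values have total probability at most $q_iK^{-3}$, so
\[
\Var Y_i^+\le\E f_i(Y_i)^2+q_i/K.
\]
Two independent copies of $Y_i^+$ differ with probability at least $q_i$, so $\Var Y_i^+\ge q_i/2$. Hence $F=\sum f_i(Y_i)$ satisfies
\[
s^2:=\Var F\ge(1-2/K)\sigma^2\ge K^8/2.
\]

\emph{Summation by parts.} Let $\tau_i(a_j)=-\sum_{l\le j}g_i(a_l)f_i(a_l)$. This is non-negative and vanishes at $a_r$. For every function $h$,
\begin{equation}\label{eq.parts}
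-\E f_i(Y_i)h(Y_i)=\sum_{j<r}\tau_i(a_j)\big(h(a_j)-h(a_{j+1})\big).
\end{equation}
Put $\gamma_i=\tau_i/g_i$ on $a_1,\dots,a_r$ and $\gamma_i=0$ on rare values. Taking $h=f_i$ shows that $\Gamma=\sum\gamma_i(Y_i)$ has mean $s^2$.

Since $f_i(Y_i)$ is centred, its most likely value accounts for at most half of $\E|f_i(Y_i)|$. Thus $\tau_i\le\frac12\E|f_i(Y_i)|\le Kq_i$, and so $0\le\gamma_i\le K^5$. By Chernoff's inequality and $K^8\le2s^2$,
\begin{equation}\label{eq.chernoff}
\pr\big(\Gamma<(1-1/K)s^2\big)\le e^{-s^2/(2K^7)}\le e^{-s^{1/4}/4}\le Cs^{-2}.
\end{equation}

\emph{One antichain.} Let $D$ be a down-set, and let $\A$ consist of maximal elements of $D$. Fix all coordinates but the $i$th, and apply (\ref{eq.parts}) to $h=\ind_D$. Each difference on the right is non-negative, and it equals $1$ if the point with $i$th coordinate $a_j$ lies in $\A$. Averaging over the other coordinates, summing over $i$ and using (\ref{eq.clt}), we get
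\[
\E\,\Gamma\ind_\A\le-\E F\ind_D\le sI(\pr(D))+CK.
\]
Put $t=(1-1/K)s$, so that $t\ge(1-3/K)\sigma$. Together with (\ref{eq.chernoff}), the last display gives
\begin{equation}\label{eq.iso}
\pr(\A)\le\frac{I(u)+\delta}{t},\qquad \delta=CK^{-3},
\end{equation}
for $u=\pr(D)$.

Reversing all the orders does not change $s$. The elements of $\A$ are minimal in the up-set complementary to $D\setminus\A$. Therefore (\ref{eq.iso}) also holds for $u=\pr(D\setminus\A)$. By concavity it holds for all $u$ between these two values.

\emph{Several antichains.} Remove the maximal elements of $\B$ repeatedly. This partitions $\B$ into antichains $\A_1,\dots,\A_\ell$, some possibly empty. The down-sets $D_j$ that they generate satisfy $D_{j+1}\subseteq D_j\setminus\A_j$. So the intervals $(\pr(D_j\setminus\A_j),\pr(D_j)]$ are disjoint, and their union $T$ has length $\pr(\B)$. By (\ref{eq.iso}),
\[
\int_T\frac{du}{I(u)+\delta}\le\frac\ell t.
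\]
Substitute $u=\pr(Z\le z)$. Let $\theta(z)=\varphi(z)/(\varphi(z)+\delta)$ when $u\in T$, and $\theta(z)=0$ otherwise. Then $0\le\theta\le1$ and $\int\theta\le\ell/t$. Also $\int\theta\le\int\sqrt{\varphi/\delta}\le C\delta^{-1/2}$. Consequently
\begin{align*}
\pr(\B)=\int\theta\,(\varphi+\delta)&\le\pr\big(|Z|\le\ell/(2t)\big)+C\sqrt\delta\,\min(1,\ell/t)\\
&\le(1+C/K)\,\pr\big(|Z|\le\ell/(2t)\big).
\end{align*}
The last probability is at most $\max(1,\sigma/t)\,\pr(|\sigma Z|\le\ell/2)$, and the lemma follows.
\end{proof}

\section{Antichains under arbitrary product measures}

Antichains entered the subject with Erd\H{o}s \cite{Erdos}. They were used for more general summands by Leader and Radcliffe \cite{LR} and Ju\v{s}kevi\v{c}ius \cite{Jus}. Madiman, Wang and Woo \cite{MWW} used them to compare $\sum X_i$ exactly with the sum obtained by closing the gaps in the supports, provided that the resulting laws are log-concave. Antichain bounds for product measures on the cube appear in \cite{AGKW,YY}.

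For powers of a fixed weighted poset, the asymptotic weight of the heaviest antichain is governed by a minimal variance. This goes back to Alekseev and Engel, see \cite[Chapter 7]{Engel}. Lemma~\ref{lem.few} is a uniform version of that principle for chains, and the function $\gamma_i$ in its proof is a discrete Stein kernel \cite{CP}.

The closest work is \cite{Kur}. As we do, it separates narrow summands from wide ones, and it tests the narrow part against a uniform variable. Its treatment of the narrow part rests on an inverse Littlewood--Offord theorem and a multivariate Gaussian approximation. Lemma~\ref{lem.few} makes both unnecessary.

Here is the plan. If we condition on all the $N_i$, the summands become uniform. This is the classical decomposition into level sets \cite{HLP}. It loses a constant factor, because the intervals have centres $0$ or $\frac12$ and the fluctuation of these centres is forgotten. We therefore reveal only the large $N_i$, for which that loss is negligible, and apply Lemma~\ref{lem.few} to the other coordinates. It then remains to find one point at which almost all the conditional laws of the rearranged sum are close to their maxima. This last step is what allows arbitrary signs and heavy tails.

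We need two more known facts. Log-concave distributions on $\Z$ are closed under convolution, and they satisfy \cite{Aravinda,BMM}
\begin{equation}\label{eq.lc}
(1+12\Var Y)^{-1/2}\le Q(Y)\le(1+\Var Y)^{-1/2}.
\end{equation}
Also, a product of finite chains can be partitioned into chains whose ranks are consecutive and symmetric about the middle rank \cite{BTK}. In particular, its largest level is a largest antichain.

Fix the signs and an integer $K\ge4$. Write $X=(X_1,\dots,X_n)$ and $S^+=\sum\eps_iX_i^+$. Let $\omega_i=N_i$ if $N_i>K$, and $\omega_i=0$ otherwise. Put $\omega=(\omega_1,\dots,\omega_n)$ and $J=\{i:\omega_i\ne0\}$.

Given $\omega$, the coordinates remain independent. For $i\in J$ the variable $X_i$ is uniform on $N_i$ points. For $i\notin J$ it has point probabilities proportional to $p_j(X_i)-p_{K+1}(X_i)$, $j\le K$. In both cases the conditional law of $X_i^+$ is the rearrangement of the conditional law of $X_i$. Define
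\[
\sigma^2=\sum_{i\notin J}\Var(X_i^+\mid\omega),\qquad V=K^2+\sigma^2+\sum_{i\in J}N_i^2,\qquad M=\E(S^+\mid\omega).
\]
Since $\Var(X_i^+\mid N_i)=(N_i^2-1)/12$, the law of total variance and Jensen's inequality give
\begin{equation}\label{eq.VW}
\E(W\mid\omega)\le12V,\qquad \E\,V^{-a}\le12^a\,\E\,W^{-a}\quad(a>0).
\end{equation}

\begin{lemma}\label{lem.centre}
There is an integer $x_0$ such that
\[
\E\,\frac{|M-x_0|}{V}\le\frac3K\,\E\,V^{-1/2}+\E\,V^{-1}.
\]
\end{lemma}

\begin{proof}
Let $\omega'$ be an independent copy of $\omega$, with corresponding $M'$ and $V'$. Write $\E_*$ for expectation conditional on all the unordered pairs $\{\omega_i,\omega_i'\}$. Under this conditioning the pairs are ordered by independent fair coins. The sum $T=V+V'$ is fixed, and so is the number $r$ of pairs other than $\{0,0\}$.

Each $\E(X_i^+\mid\omega_i)$ lies in $[0,\frac12]$. Hence $D=M-M'$ is a Rademacher sum with at most $r$ non-zero coefficients, each at most $\frac12$ in absolute value. Thus $\E_*D^4\le3r^2/16$.

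Moreover $V\ge K^2(1+|J|)$, and $|J|$ stochastically dominates a binomial variable $\beta$ with parameters $(r,\frac12)$. So
\[
\E_*V^{-2}\le K^{-4}\,\E\frac{2}{(1+\beta)(2+\beta)}\le\frac{8K^{-4}}{(r+1)(r+2)}.
\]
By Cauchy--Schwarz, $\E_*(D^2/V)\le2K^{-2}$. Applying Cauchy--Schwarz again, and using $\E_*V^{-1}\ge1/T$, we get
\[
\E_*\frac{|D|}{V}\le\frac{\sqrt2}{K}\big(\E_*V^{-1}\big)^{1/2}\le\frac{\sqrt{2T}}{K}\,\E_*V^{-1}.
\]
Now $1/(VV')=(1/V+1/V')/T$. By symmetry and $T\ge V'$,
\[
\E_*\frac{|D|}{VV'}=\frac2T\,\E_*\frac{|D|}{V}\le\frac3K\,\E_*\frac1{V\sqrt{V'}}.
\]
Taking expectations gives
\[
\E\,\frac{|M-M'|}{VV'}\le\frac3K\,\E\,V^{-1}\,\E\,V^{-1/2}.
\]
This bounds the average of $x\mapsto\E(|M-x|/V)$ over $x=M'$, taken with weight $1/V'$. Some real $x$ therefore has $\E(|M-x|/V)\le\frac3K\E\,V^{-1/2}$. Round it to an integer.
\end{proof}

\begin{lemma}\label{lem.cond}
Let $H$ be uniform on $\{-K^2,\dots,K^2\}$ and independent of everything else. If $V>4K^8$, then for every antichain $\A$ and every integer $x$,
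\[
\pr(X\in\A\mid\omega)\le\pr(S^++H=x\mid\omega)+\frac{C}{K\sqrt V}+\frac{C(|M-x|+K^4)}{V}.
\]
\end{lemma}

\begin{proof}
Everything below is conditional on $\omega$. Write $S^+=M+L+R$, where $L$ and $R$ are the centred sums over $J$ and over its complement.

Partition the product of the supports of the $X_i$, $i\in J$, into symmetric chains. Let $\ell$ be the size of the chain containing a uniformly random point, with $\ell=1$ if $J$ is empty. The variable $L$ is distributed as the centred rank of that point. So we may assume that, given $\ell$, it is uniform on $\{-\frac{\ell-1}2,\dots,\frac{\ell-1}2\}$. All values of $\ell$ have the same parity.

Let $G$ be independent of these variables, with $G=\sigma Z$ if $\sigma\ge K^4$ and $G=0$ otherwise. Put
\[
\Psi(y)=\E\big(\ell^{-1}\ind_{|G-y|\le\ell/2}\big).
\]
This is a density of $G+L+U$, where $U$ is uniform on $[-\frac12,\frac12]$ and independent. It is even and non-increasing on $[0,\infty)$. We shall compare both probabilities in the lemma with $\Psi(0)$.

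\emph{Two properties of $\Psi$.} Since $V>4K^8$, one of the following holds:
\begin{equation}\label{eq.dich}
\sigma^2\ge V/4,\qquad\text{or}\qquad\sum_{i\in J}N_i^2\ge V/2\ \text{ and hence }\ Q(L)\le C/\sqrt V,
\end{equation}
where we used (\ref{eq.lc}). In the first case $G=\sigma Z$ and $\Psi(0)\le1/\sigma$. In the second, $\Psi(0)\le\E\,\ell^{-1}=Q(L)$. Either way $\Psi(0)\le C/\sqrt V$.

The sequence $\Psi(0),\Psi(1),\dots$ is log-concave. If $G=0$, its terms are $\pr(L=j)$ or $\pr(L=j-\frac12)$, according to the parity of $\ell$. Otherwise it comes from convolving the law of $L$ with the log-concave function $u\mapsto\pr(|G-u|\le\frac12)$.

Given $y$, let $m=\lfloor|y|\rfloor+1$ and $\rho=\Psi(m)/\Psi(0)$. Log-concavity gives $\Psi(jm)\le\rho^j\Psi(0)$. If $\rho<1$, then
\[
\tfrac12=\int_0^\infty\Psi\le m\sum_{j\ge0}\Psi(jm)\le\frac{m\Psi(0)}{1-\rho}.
\]
So $1-\rho\le2m\Psi(0)$ in all cases, and
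\begin{equation}\label{eq.flat}
\Psi(y)\ge\Psi(0)-C(|y|+1)/V.
\end{equation}

\emph{The antichain.} Restrict the coordinates in $J$ to one chain, of size $\ell$. The $\ell$ sections of $\A$ above its points are pairwise disjoint antichains in the remaining coordinates. If $\B$ is their union, the conditional probability of $\A$ is $\pr(\B)/\ell$. Bound $\pr(\B)$ by Lemma~\ref{lem.few} if $\sigma\ge K^4$, and by $1$ otherwise. Averaging over the chains, we obtain
\begin{equation}\label{eq.upper}
\pr(X\in\A)\le(1+C/K)\Psi(0)\le\Psi(0)+\frac{C}{K\sqrt V}.
\end{equation}

\emph{The rearranged sum.} Put $y=x-M$. Suppose first that $\sigma<K^4$. Then $\Psi(z)=\pr(L=z)$ on the translate of $\Z$ that supports $L$. By (\ref{eq.flat}) and $\E|R|\le K^4$,
\[
\pr(S^++H=x)=\E\,\Psi(y-R-H)\ge\Psi(0)-C(|y|+K^4)/V.
\]

Now suppose that $\sigma\ge K^4$. Let $\chi$ be the step density of $L+H+U$. It is unimodal, with maximum $\chi^*\le\min(K^{-2},Q(L))$, and $\pr(S^++H=x)=\E\,\chi(y-R)$. The level sets of $\chi$ are intervals, and the summands of $R$ are bounded by $K$. Hence (\ref{eq.clt}) gives
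\[
\E\,\chi(y-R)\ge\E\,\chi(y-G)-CK\chi^*/\sigma=\E\,\Psi(y-H)-CK\chi^*/\sigma.
\]
In the first case of (\ref{eq.dich}), $K\chi^*/\sigma\le1/(K\sigma)\le2/(K\sqrt V)$. In the second, $K\chi^*/\sigma\le K^{-3}Q(L)\le C/(K\sqrt V)$. By (\ref{eq.flat}), for every value of $\sigma$ we therefore have
\[
\pr(S^++H=x)\ge\Psi(0)-\frac{C}{K\sqrt V}-\frac{C(|y|+K^4)}{V}.
\]
Combine this with (\ref{eq.upper}).
\end{proof}

\begin{proofof}{Theorem~\ref{thm.sperner}}
Put $B=\E\,W^{-1/2}$, so that $\E\,W^{-1}=B\Delta$.

We first deal with the event $V\le4K^8$. Given all the $N_i$, the vector $X$ is uniform on a product of chains. The largest level is a largest antichain, so (\ref{eq.lc}) bounds the conditional probability of $\A$ by $\sqrt{12/W}$. By (\ref{eq.VW}) we have $\E(W^{-1}\mid\omega)\ge1/(12V)$. So on this event
\[
\pr(X\in\A\mid\omega)\le C\,\E(W^{-1}\mid\omega)^{1/2}\le CK^4\,\E(W^{-1}\mid\omega).
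\]
On the complementary event, apply Lemma~\ref{lem.cond} with the integer $x_0$ of Lemma~\ref{lem.centre}. Take expectations, and use (\ref{eq.VW}) and $\pr(S^++H=x_0)\le Q(S^+)$. This gives
\[
\pr(X\in\A)\le Q(S^+)+CB/K+CK^4B\Delta.
\]
With $K=\max(4,\lceil\Delta^{-1/5}\rceil)$ we get, for an absolute constant $C_0$,
\begin{equation}\label{eq.additive}
\pr(X\in\A)\le Q(S^+)+C_0\Delta^{1/5}B.
\end{equation}

It remains to compare $B$ with $Q(S^+)$. Let $\eta_i$ be independent uniform random signs. Given $N_i$, the law of $\eta_iX_i^+$ is symmetric and log-concave: it is proportional to $(1,\dots,1)$ or to $(\frac12,1,\dots,1,\frac12)$. Its variance is at most $(N_i^2-1)/3$. By (\ref{eq.lc}), given all the $N_i$, the sum $\sum\eta_iX_i^+$ vanishes with probability at least $(5W)^{-1/2}$. Hence some fixed signs $\eta_i$ satisfy
\[
\pr\Big(\sum\eta_iX_i^+=0\Big)\ge B/\sqrt5.
\]
The variables $\eta_iX_i^+$ have the same point probabilities as the $X_i$, and the set where their sum vanishes is an antichain. So (\ref{eq.additive}) applies to them and gives $B/\sqrt5\le Q(S^+)+C_0\Delta^{1/5}B$.

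If $C_0\Delta^{1/5}\le\frac15$, it follows that $B\le5Q(S^+)$. Then (\ref{eq.additive}) yields $\pr(X\in\A)\le(1+5C_0\Delta^{1/5})Q(S^+)$, which proves the theorem. If $C_0\Delta^{1/5}>\frac15$, the theorem holds trivially with $C=5C_0$.
\end{proofof}

\section{Sums of random vectors}

To apply Theorem~\ref{thm.sperner} we must show that $\Delta$ is small. Although $\Delta$ can be dominated by rare events on which $W$ is small, the second largest atoms control it.

\begin{lemma}\label{lem.delta}
If $\lambda=\sum p_2(X_i)>0$, then $\Delta\le C\lambda^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\psi_i(\theta)=\E e^{-\theta^2(N_i^2-1)}$ and $\psi(\theta)=\E e^{-\theta^2W}=e^{-\theta^2}\prod\psi_i(\theta)$. With $B=\E\,W^{-1/2}$ we have
\[
\int_0^\infty\psi(\theta)\,d\theta=\frac{\sqrt\pi}2B\le B,\qquad \int_0^\infty\theta\psi(\theta)\,d\theta=\frac12\E\,W^{-1}.
\]
Let $0<\theta\le1$ and $0\le u\le\theta$. Since $0<\psi_i(\theta)\le\psi_i(u)\le1$,
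\[
\log\psi(u)-\log\psi(\theta)\ge\sum_i\big(\psi_i(u)-\psi_i(\theta)\big).
\]
If $j\ge2$ and $u\le\theta/(2j)$, then
\[
e^{-u^2(j^2-1)}-e^{-\theta^2(j^2-1)}\ge e^{-\theta^2/4}-e^{-3\theta^2}\ge c\theta^2.
\]
For the other $u\le\theta$ the left side is non-negative. Therefore
\[
\frac1\theta\int_0^\theta\big(\psi_i(u)-\psi_i(\theta)\big)\,du\ge c\theta^2\sum_{j\ge2}\frac{\pr(N_i=j)}{j}=c\theta^2p_2(X_i).
\]
By Jensen's inequality,
\[
\frac B\theta\ge\frac1\theta\int_0^\theta\psi\ge\exp\Big(\frac1\theta\int_0^\theta\log\psi\Big)\ge\psi(\theta)e^{c\lambda\theta^2}.
\]
So $\theta\psi(\theta)\le Be^{-c\lambda\theta^2}$ for $\theta\le1$. For $\theta\ge1$, the bound $W\ge1$ gives $\psi(\theta)\le e^{1-\theta^2}\psi(1)\le Be^{1-\theta^2-c\lambda}$. Integrating, $\E\,W^{-1}\le CB\lambda^{-1/2}$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm.main}}
Order $\R^d$ lexicographically. This order is translation invariant, so the solutions of $x_1+\dots+x_{n+1}=0$ form an antichain.

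Let $A\subset\R^d$ have $k$ points, and let $X_{n+1}$ be uniform on $-A$ and independent of the other variables. Then $\pr(\sum_{i\le n}X_i\in A)=k\,\pr(\sum_{i\le n+1}X_i=0)$. Also
\[
k\,Q\Big(\sum_{i\le n}\eps_iX_i^++X_{n+1}^+\Big)\le Q_k\Big(\sum_{i\le n}\eps_iX_i^+\Big).
\]
For these $n+1$ variables $N_{n+1}=k$, so $W\ge k^2$ and $\Delta\le1/k$. Together with Lemma~\ref{lem.delta} this gives $\Delta\le C(\lambda+k^2)^{-1/2}$. Now apply Theorem~\ref{thm.sperner}.
\end{proofof}

\begin{remark}
Only the invariance of the order was used. Theorem~\ref{thm.main} therefore also holds for products $X_1\cdots X_n$ in any group with a two-sided invariant total order, such as a torsion-free abelian group or a free group.
\end{remark}

\begin{proofof}{Corollary~\ref{cor.main}}
(a) If $k\le Q(S)^{-5/6}$, then $Q_k(S)\le kQ(S)\le Q(S)^{1/6}$. Otherwise the error in Theorem~\ref{thm.main} is at most $Ck^{-1/5}\le CQ(S)^{1/6}$.

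(b) Put $\eta=C\lambda^{-1/10}$, which we may assume is at most $\frac12$. By Theorem~\ref{thm.main}, the sequence $(1-\eta)p_j(S)$ is weakly majorized by $p_j(S^+)$. As $x^q$ is increasing and convex, $(1-\eta)^q\sum p_j(S)^q\le\sum p_j(S^+)^q$. Take logarithms.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm.alpha}}
We begin with the usual reduction to extreme distributions, as in \cite{JK}. Let $S=\sum X_i$ and $k_i=\lfloor1/\alpha_i\rfloor$, and fix $x$. We have $\pr(S=x)=\E\,h(X_i)$, where $h(a)=\pr(S-X_i=x-a)$. This does not decrease if we let $X_i$ put mass $\alpha_i$ on each of the $k_i$ points where $h$ is largest, and the remaining mass on the next one. Do this for each $i$ in turn.

Now $X_i^+$ is a translate of $U_i$ or of $-U_i$. Since Theorem~\ref{thm.sperner} allows all signs, it suffices to prove that $\Delta\le Cv^{-1/2}$.

We have $N_i\in\{k_i,k_i+1\}$. Let $W_0=1+\sum(k_i^2-1)$, and let $Y$ be the number of $i$ with $k_i=1$ and $N_i=2$. Then $W\ge\max(W_0,1+Y)$ and $\E\,W\le3W_0+3\E Y$. Since $Y$ is a sum of independent Bernoulli variables,
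\[
\E\frac1{1+Y}=\int_0^1\E\,z^Y\,dz\le\int_0^1e^{-(1-z)\E Y}dz\le\frac1{\E Y}.
\]
Hence $\E\,W^{-1}\le6/\E\,W$. Also $\E\,W^{-1/2}\ge(\E\,W)^{-1/2}$, so $\Delta\le6(\E\,W)^{-1/2}$. Finally $v\le\sum\E(X_i^+)^2\le\E\,W/3$.
\end{proofof}

\begin{proofof}{Proposition~\ref{prop.example}}
(a) Fix $m\ge0$. Let $X_1,X_2$ be Bernoulli with a small parameter $p$, and let $X_3,\dots,X_{m+2}$ be Bernoulli with parameter $\frac12$. Write $T$ for their sum. Let $-X_{m+3}$ take the values $0,\dots,m+2$ with probabilities proportional to $3,\dots,3,2,1$. Then $\lambda\ge m/2$, and
\begin{align}
(3m+6)\,\pr(T+X_{m+3}=0)&=3-\pr(T=m+1)-2\,\pr(T=m+2)\label{eq.ex}\\
&=3-2^{-m}\big(2p+O_m(p^2)\big).\notag
\end{align}

Multiply a point probability of a signed rearranged sum by $3m+6$. The result is $\E\,w(T')$, where $T'=\pm X_1\pm X_2+X_3+\dots+X_{m+2}$, and $w$ is a translate or a reflection of $(1,3,\dots,3,2)$, extended by zero. If the $m+1$ threes are not placed on $\{0,\dots,m\}$, then $\E\,w(T')\le3-2^{-m}(1-p)^2$. Suppose that they are placed there. If the two signs in $T'$ agree, then by symmetry
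\[
\E\,w(T')\le3-\pr(T=m+1)-3\,\pr(T=m+2).
\]
If they differ, then $\E\,w(T')=3-3\cdot2^{-m}p(1-p)$. For small $p$, all three values are strictly below (\ref{eq.ex}).

(b) Fix the example with $m=0$. Add $r$ independent variables, each equal to $0$ with probability $\frac12$ and otherwise uniform on $\{\pm1,\dots,\pm b\}$. They are their own rearrangements. As $b\to\infty$, each side of (\ref{eq.exact}) tends to $2^{-r}$ times its former value. Since $r$ is arbitrary, the claim follows.
\end{proofof}

\section{Open problems and concluding remarks}

The conjecture of Ju\v{s}kevi\v{c}ius, that the error term in Theorem~\ref{thm.alpha} disappears for the best signs, lies beyond our method. Proposition~\ref{prop.example} shows that its proof must use the particular shape of $U^\alpha$.

We have not tried to optimize the exponents. Most of the loss comes from the treatment of rare values in Lemma~\ref{lem.few}.

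\begin{question}
Does Theorem~\ref{thm.sperner} hold with $\Delta$ in place of $\Delta^{1/5}$?
\end{question}

Our proof needs an invariant order, and Corollary~\ref{cor.main}(b) degenerates as $q\to1$. This suggests one more question.

\begin{question}
Is there an analogue of Theorem~\ref{thm.main} in $\Z/p\Z$ for prime $p$? Is $H(S)\ge H(S^+)-o(1)$ as $\lambda\to\infty$ for the Shannon entropy $H$, uniformly over finitely supported distributions?
\end{question}

\end{document}
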